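\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Quasisymmetric classification of Cantor circles]
{A short proof of the quasisymmetric classification of Cantor circle Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu, Yang and Yin proved that a rational map whose Julia set is a Cantor set of circles is quasiconformally conjugate, on its Julia set, to a member of one of four explicit families. We give a short proof which treats the three hyperbolic and the four parabolic types together. The critical points of the models are never located, and the conjugacy is built without straightening, surgery or Fatou coordinates. We also reprove that every admissible type occurs.
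\end{abstract}

\subjclass[2020]{Primary 37F10; Secondary 37F31, 37F20}
\keywords{Julia sets; Cantor circles; parabolic points; quasisymmetric equivalence}
\maketitle

\section{Introduction}

A homeomorphism $\phi$ between metric spaces is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $|x-a|\le s|x-b|$ implies $|\phi(x)-\phi(a)|\le\eta(s)|\phi(x)-\phi(b)|$. Quasiconformal homeomorphisms of the Riemann sphere $\EC$ have this property \cite[\S 11]{Hei}. One can therefore sort Julia sets up to quasisymmetry by constructing quasiconformal maps of $\EC$ which conjugate the dynamics on them.

A \emph{Cantor set of circles} is a subset of $\EC$ homeomorphic to $\mathcal C\times\mathbb S^1$, where $\mathcal C$ is the Cantor set. The first Julia sets of this kind are due to McMullen \cite{McM}, and Ha\"issinsky and Pilgrim \cite{HP} showed that two of them need not be quasisymmetrically equivalent. Qiu, Yang and Yin gave explicit hyperbolic models in \cite{QYY15}. In \cite{QYY16} they added three parabolic families and proved that the resulting list is complete. The aim of this paper is a simpler proof of their theorem.

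All four families come from one product. Let $n\ge2$, and let $d_1,\dots,d_n$ be positive integers with
\begin{equation}\label{adm}
\sum_{i=1}^n\frac1{d_i}<1 .
\end{equation}
Put $e_i=d_i+d_{i+1}$. For parameters $1>a_1>\dots>a_{n-1}>0$ define
\[
H(z)=z^{(-1)^{n-1}d_n}\prod_{i=1}^{n-1}\bigl(z^{e_i}-a_i^{e_i}\bigr)^{(-1)^{i-1}} .
\]
The hyperbolic maps $f_{1,d_n,\dots,d_1}$ and $f_{0,d_n,\dots,d_1}$ of \cite{QYY15} are $H$ and $1/H$, with the parameters listed in the opposite order. The parabolic families of \cite{QYY16} are
\[
P=\frac{A\,d_1H}{(d_1-1)z^{d_1}+1}+B,\qquad
Q=\frac{d_1H}{(d_1-1)Xz^{d_1}+Yz+Z}+W,\qquad
R=\frac SH+T .
\]
Here $n$ is odd for $Q$ and $R$, the numbers $X,Y,Z,W,S,T$ are further real parameters, and
\[
C=\sum_{i=1}^{n-1}\frac{(-1)^{i-1}e_ia_i^{e_i}}{1-a_i^{e_i}},\qquad
A=\frac1{(1+C)H(1)},\qquad B=\frac C{1+C}.
\]

A map $f$ with a Cantor circle Julia set has two simply connected Fatou components $D_0$ and $D_\infty$ (Lemma \ref{structure}). Table \ref{types} lists their possible behaviours.

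\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
Type & $f(D_0)$ & $f(D_\infty)$ & $D_0$ & $D_\infty$ & $n$ & Model\\ \hline\hline
Hyperbolic I & $D_\infty$ & $D_\infty$ & not periodic & attracting & even & $H$\\
Hyperbolic II & $D_0$ & $D_\infty$ & attracting & attracting & odd & $H$\\
Hyperbolic III & $D_\infty$ & $D_0$ & attracting & attracting & odd & $1/H$\\ \hline
Parabolic I & $D_\infty$ & $D_\infty$ & not periodic & parabolic & even & $P$\\
Parabolic II & $D_0$ & $D_\infty$ & attracting & parabolic & odd & $P$\\
Parabolic III & $D_0$ & $D_\infty$ & parabolic & parabolic & odd & $Q$\\
Parabolic IV & $D_\infty$ & $D_0$ & parabolic & parabolic & odd & $R$\\ \hline
\end{tabular}
\medskip
\caption{The seven types and their models.}\label{types}
\end{table}

\begin{thm}[{\cite{QYY15}, \cite[Theorems 1.2--1.4]{QYY16}}]\label{exist}
Fix a row of Table \ref{types} and integers $d_1,\dots,d_n$ satisfying \eqref{adm}, with $n$ of the indicated parity. There are parameters, with $1\gg a_1\gg\dots\gg a_{n-1}>0$, $(X,Y,Z,W)\approx(1,0,1,0)$ and $(S,T)\approx(0,0)$, for which the model has a Cantor circle Julia set and is of the given type.
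\end{thm}

The main theorem says that there is nothing else.

\begin{thm}[{\cite[Theorem 1.5]{QYY16}}]\label{main}
Let $f$ be a rational map whose Julia set is a Cantor set of circles. Then one of the maps $g$ of Theorem \ref{exist} has the same type as $f$, and there is a quasiconformal map $\phi:\EC\to\EC$ such that $\phi(J(f))=J(g)$ and $\phi\circ f=g\circ\phi$ on $J(f)$.
\end{thm}

The proof in \cite{QYY16} takes the hyperbolic case from \cite{QYY15} and studies $P$, $Q$, $R$ in turn. It locates their critical points, estimates the critical orbits and the parabolic basins, and finds the parameters by Newton's method. The conjugacy is then obtained from the straightening theorem, a surgery in Fatou coordinates and a pullback. Later, Qiu and Yang \cite{QY} uniformized the hyperbolic Cantor circles by round ones, and Wang and Yin \cite{WY} described the corresponding hyperbolic components. Luo \cite{Luo} classified a much larger class of hyperbolic maps up to quasiconformal conjugacy on the Julia set. These classification results do not cover the parabolic types.

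We work throughout with a \emph{trap}: a forward invariant pair of discs which contains the critical values and is a half-plane near each parabolic point. Three observations shorten the proof.
\begin{enumerate}
\item One choice of the $a_i$ and one pair of round discs serve for all seven models. In two rescaled coordinates each model tends to maps of the form $\alpha z^d+\beta$, and the parameters of $Q$ and $R$ solve a perturbed triangular system.
\item It is enough to bound $H$ on the circles through its zeros and poles. The Riemann--Hurwitz formula then forces all critical values into the trap.
\item The pullback can start from a map that is M\"obius near the parabolic points. A linear cutoff joins this map to its first lift, and this is all that the parabolic case adds to the pullback.
\end{enumerate}

Several ingredients are borrowed. The families, the idea of perturbing $(z^d+d-1)/d$ and using invariant round discs, and the use of a degree count are from \cite{QYY15,QYY16}. The pullback argument is the standard one, applied to Cantor circles in \cite{QYY15,QYY16,QY}. Choosing scales by a piecewise linear map and passing to rescaling limits goes back to \cite{McM,Shi}; see also \cite{Luo}. The series in \S\ref{sec-top} is the usual construction of a semiconjugacy to a linear expanding map, as in \cite{Shub}. No result of these papers is used in the proofs. We do not give numerical ranges for the parameters, and we do not discuss the result of \cite{QYY16} on quasicircle components.

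The paper is organized as follows. In \S\ref{sec-models} we construct traps for the models. In \S\ref{sec-unif} we show that every map with a Cantor circle Julia set has a trap, and that maps with traps of the same kind are conjugate on their Julia sets. This produces the conjugacy of Theorem \ref{main}. In \S\ref{sec-top}, which is not needed for that conjugacy, we complete the proof of Theorem \ref{exist}. Basic facts on rational maps are taken from \cite{Mil}, and on quasiconformal maps from \cite{LV}.

\section{Traps for the four families}\label{sec-models}

\begin{defi}
Let $f$ be a rational map. Let $U=U_0\cup U_\infty$ be a union of two disjoint closed discs with smooth boundaries, and let $\Pi\subset\partial U$ contain at most one point of each boundary curve. Write $U^\circ$ for the interior and $E=\EC\setminus U^\circ$. We call $U$ a \emph{pretrap} if
\begin{itemize}
\item[(T1)] $f(\Pi)=\Pi$ and $f(U\setminus\Pi)\subset U^\circ$;
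\item[(T2)] there are M\"obius coordinates $w_p$, $p\in\Pi$, with $w_p(p)=\infty$, such that near $p$ the set $U$ is given by $\re w_p\ge0$, and
\[
w_{f(p)}\circ f=w_p+c_p+O(1/w_p),\qquad \re c_p>0 .
\]
\end{itemize}
We call $U$ a \emph{trap} if in addition
\begin{itemize}
\item[(T3)] $U^\circ$ contains all critical values, and $f^{-1}(E)$ consists of $n\ge2$ disjoint closed annuli, each separating $U_0^\circ$ from $U_\infty^\circ$.
\end{itemize}
\end{defi}

Number these annuli $E_1,\dots,E_n$ from $U_\infty$ to $U_0$, and let $d_i$ be the degree of the covering $f:E_i\to E$. The complement of $f^{-1}(E)$ consists, in order, of a disc $V_0\supset U_\infty\setminus\Pi$, annuli $V_1,\dots,V_{n-1}$, and a disc $V_n\supset U_0\setminus\Pi$. They are mapped alternately onto $U_0^\circ$ and $U_\infty^\circ$. By (T1), $f^{-1}(E)\subset E$ and $f^{-1}(E)\cap U=\Pi$. By Montel's theorem $U^\circ$ lies in the Fatou set, so $J(f)\subset f^{-1}(E)$.

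Define $\sigma:\{0,\infty\}\to\{0,\infty\}$ by $f(U_j)\subset U_{\sigma(j)}$, and call $j$ \emph{parabolic} if $U_j$ meets $\Pi$. The \emph{data} of the trap are $(d_1,\dots,d_n)$, the map $\sigma$ and the set of parabolic indices. Each row of Table \ref{types} prescribes the last two.

\begin{thm}\label{models}
For each row of Table \ref{types} and each $(d_1,\dots,d_n)$ as in Theorem \ref{exist}, the model has a trap with these data, for suitable parameters of the sizes stated there.
\end{thm}

We first fix the scales. Put $\ell_1=\ell_n=1+\delta$ and $\ell_i=1+2\delta$ for $1<i<n$. By \eqref{adm} there is $\delta>0$ with $\sum\ell_i/d_i=1$. For small $t>0$ set
\[
a_0=1,\qquad a_i=t^{\ell_i/d_i}a_{i-1}\quad(1\le i\le n),\qquad\text{so that } a_n=t .
\]
All limits in this section are taken as $t\to0$.

\begin{lema}\label{scales}
$(1)$ Uniformly for bounded $z$, we have $1/H(1/z)=z^{d_1}(1+o(1))$ and
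\[
H(tz)=\begin{cases} t\,z^{d_n}(1+o(1))& n\text{ odd},\\ -z^{-d_n}(1+o(1))& n\text{ even}.\end{cases}
\]
$(2)$ Let $1\le i\le n-1$. On the circle $|z|=a_i$ we have $H=O(t^{1+\delta})$ if $i$ is odd, and $1/H=O(t^\delta)$ if $i$ is even.
\end{lema}

\begin{proof}
Take the larger term out of each factor of $H$. This gives
\[
|H(z)|=M(|z|)\prod_{i=1}^{n-1}|1-\xi_i|^{(-1)^{i-1}},\qquad
M(r)=r^{(-1)^{n-1}d_n}\prod_{i=1}^{n-1}\max(r,a_i)^{(-1)^{i-1}e_i},
\]
where $\xi_i$ is whichever of $(z/a_i)^{\pm e_i}$ has modulus at most $1$. We have $M(1)=1$, and on $[a_i,a_{i-1}]$ the function $M$ is a monomial with exponent $(-1)^{i-1}d_i$. Hence $M(a_i)=t^{(-1)^{i-1}\ell_i}M(a_{i-1})$. The values $M(a_1),\dots,M(a_{n-1})$ are thus alternately $t^{1+\delta}$ and $t^{-\delta}$, while $M(t)=t$ for odd $n$ and $M(t)=1$ for even $n$. On $|z|=a_i$ all $\xi_k$ with $k\ne i$ tend to $0$ and $|1-\xi_i|\le2$, which gives (2). The same factorization without absolute values gives (1).
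\end{proof}

Let $m=d_1d_n$, define $\kappa\in(0,1)$ by $\kappa^{d_n-1}=1/m$, and put $q=\kappa t$. We denote by $F$ the map in the second column of Table \ref{limits}. The maps $2H$ and $q/(2H)$ may replace $H$ and $1/H$. Indeed, multiplying $z$ and all $a_i$ by $\lambda$ multiplies $H$ by $\lambda^{d_1}$. So $z\mapsto\lambda z$ conjugates them to $H$ and $1/H$ with parameters $\lambda a_i$, where $\lambda^{d_1-1}=2$ and $\lambda^{d_1+1}=2/q$ respectively. In both cases $\lambda a_1\to0$.

We look at $F$ in the charts $\zeta_\infty(z)=1/z$ and $\zeta_0(z)=z/q$. With $\sigma$ given by the row, put
\[
u_j^t=\zeta_{\sigma(j)}\circ F\circ\zeta_j^{-1}\quad(j=0,\infty),\qquad G_{d,\alpha}(z)=\alpha z^d+1-\alpha .
\]

\begin{table}[htbp]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Type & $F$ & $u_\infty$ & $u_0$\\ \hline\hline
Hyperbolic I & $2H$ & $z^{d_1}/2$ & $-(\kappa z)^{d_n}/2$\\
Hyperbolic II & $2H$ & $z^{d_1}/2$ & $2z^{d_n}/m$\\
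Hyperbolic III & $q/(2H)$ & $z^{d_1}/2$ & $2z^{d_n}/m$\\ \hline
Parabolic I & $P$ & $G_{d_1,1/d_1}$ & $-(\kappa z)^{d_n}/d_1$\\
Parabolic II & $P$ & $G_{d_1,1/d_1}$ & $z^{d_n}/d_n$\\
Parabolic III & $Q$ & $G_{d_1,1/d_1}$ & $G_{d_n,1/d_n}$\\
Parabolic IV & $R$ & $G_{d_1,1/m}$ & $G_{d_n,1}$\\ \hline
\end{tabular}
\medskip
\caption{The limits of the models in the two charts.}\label{limits}
\end{table}

\begin{lema}\label{param}
The remaining parameters can be chosen real and such that $u_j^t$ converges locally uniformly on $\C$ to the map $u_j$ of Table \ref{limits}, and such that the points $p_j=\zeta_j^{-1}(1)$, for $j$ parabolic, satisfy $F(p_j)=p_{\sigma(j)}$ and form cycles of multiplier $1$. For $R$, the number $\kappa$ in $q=\kappa t$ is replaced by a number $\kappa(t)\to\kappa$.
\end{lema}

\begin{proof}
The hyperbolic rows follow from Lemma \ref{scales}(1). So do the rows of $P$, because $a_i^{e_i}\le(a_i/a_{i-1})^{d_i}\le t^{1+\delta}$ gives $A\to1$ and $B/q\to0$. Moreover $H'(1)/H(1)=d_1+C$, so
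\[
P(1)=\frac1{1+C}+B=1,\qquad P'(1)=\frac{(d_1+C)-(d_1-1)}{1+C}=1 .
\]

For $Q$, write $W=\beta q$. By Lemma \ref{scales}(1),
\[
u_\infty^t\to\frac{(d_1-1)X+Yz^{d_1-1}+Zz^{d_1}}{d_1},\qquad
u_0^t\to\frac{z^{d_n}}{d_nZ}+\beta .
\]
We need $(u_0^t)'(1)=u_0^t(1)=(u^t_\infty)'(1)=u^t_\infty(1)=1$. In the limit these four equations determine, one after another, $Z=1$, $\beta=1-1/d_n$, $Y=0$ and $X=1$.

For $R$, write $S=\alpha q$ and $T=\beta q$, and let $\kappa$ vary. Then
\[
u^t_\infty\to\alpha z^{d_1}+\beta,\qquad u^t_0\to\kappa^{d_n-1}z^{d_n}/\alpha .
\]
We need $(u_0^t)'(1)\,(u_\infty^t)'(1)=u_0^t(1)=u_\infty^t(1)=1$. In the limit these three equations determine, one after another, $\kappa^{d_n-1}=1/m$, $\alpha=1/m$ and $\beta=1-1/m$.

In both cases the Jacobian of the limit system at its solution is triangular with nonzero diagonal. The functions involved are holomorphic in $z$ and in the unknowns, and converge locally uniformly, so the systems converge in $C^1$. They are real for real unknowns. By the inverse function theorem they have real solutions for small $t$, tending to the solution of the limit system.
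\end{proof}

Let $w(z)=(1+z)/(1-z)$, and define
\[
x_0=\frac14,\qquad x_\infty=\frac1{8d_n},\qquad
\Delta_j=\{\re w\ge x_j\}\cup\{1\},\qquad U_j=\zeta_j^{-1}(\Delta_j).
\]
Each $\Delta_j$ is a round disc, tangent from inside to the unit circle at $1$. Its interior contains $[0,1)$ and $\{|z|\le1/2\}$. In particular $U_\infty\subset\{|z|\ge1\}$ and $U_0\subset\{|z|\le q\}$. Let $\Pi=\{p_j: j\text{ parabolic}\}$.

\begin{lema}\label{pretrap}
For small $t$, the set $U=U_0\cup U_\infty$ is a pretrap for $F$.
\end{lema}

\begin{proof}
If $j$ is not parabolic, then $|u_j|\le1/2$ on $\Delta_j$, so $u_j^t(\Delta_j)\subset\Delta_{\sigma(j)}^\circ$ for small $t$.

Let $j$ be parabolic and $u_j=G_{d,\alpha}$. Put $\mu_t=(u_j^t)'(1)$, a real number tending to $\alpha d$. Choose a slightly larger closed disc around $\Delta_j$ which contains no $d$-th root of unity except $1$. By Hurwitz's theorem, $u_j^t$ takes the value $1$ on this disc only at $z=1$. Hence
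\[
r_t=w\circ u_j^t-w/\mu_t
\]
is holomorphic there, since the poles at $1$ cancel. It converges uniformly on the boundary, and therefore on the whole disc. From $w\circ G_{d,\alpha}=(w(z^d)+1)/\alpha-1$ and $w(z^d)=\frac1d\sum_{\omega^d=1}\frac{\omega+z}{\omega-z}$ we see that its limit is
\[
\frac1\alpha-1+\frac1{\alpha d}\sum_{\omega^d=1,\ \omega\ne1}\frac{\omega+z}{\omega-z}.
\]
Each term of the sum has nonnegative real part on $\Delta_j$. Also $x_j/(\alpha d)+1/\alpha-1>x_{\sigma(j)}$ in every case. For $P$ and $Q$ this reads $d-1>0$, and for $R$ it reads $d_nx_\infty+m-1>x_0$ and $x_0/d_n>x_\infty$. So for small $t$,
\begin{equation}\label{half}
w\circ u_j^t-x_{\sigma(j)}=\frac{w-x_j}{\mu_t}+\rho_t,
\end{equation}
where $\rho_t=r_t+x_j/\mu_t-x_{\sigma(j)}$ is holomorphic near $\Delta_j$ and has positive real part on $\Delta_j$. This proves (T1). The product of the positive numbers $\mu_t$ along a cycle is $1$. So \eqref{half} gives (T2), with $w_{p_j}$ a suitable positive multiple of $w\circ\zeta_j-x_j$.
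\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
It remains to check (T3) and the degrees. Write $F=\theta H^{\pm1}+b$, where $b$ is $0$, $B$, $W$ or $T$. In every row $b/q$ tends to a point of $[0,1)$. On $|z|\le a_1$, the factor $\theta$ tends uniformly to a positive constant if the exponent is $+1$, and $\theta/q$ does so if it is $-1$. By Lemma \ref{scales}(2), on each circle $\Gamma_i=\{|z|=a_i\}$, $1\le i\le n-1$, either $1/F\to0$ or $F/q\to\lim b/q$ uniformly. Checking the parities, we find that for small $t$ the nested sets
\[
\Gamma_0=U_\infty^\circ,\quad\Gamma_1,\ \dots,\ \Gamma_{n-1},\quad\Gamma_n=U_0^\circ
\]
are mapped alternately into $U_0^\circ$ and $U_\infty^\circ$, beginning with $U^\circ_{\sigma(\infty)}$. Let $V_i$ be the component of $F^{-1}(U^\circ)$ containing $\Gamma_i$. These $n+1$ components are distinct, because a connected set joining $\Gamma_i$ to $\Gamma_k$, $k>i$, meets $\Gamma_{i+1}$.

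For $0<i<n$, the circle $\Gamma_i$ carries $e_i$ zeros or $e_i$ poles of $H$, and at these points $F$ takes one value, $b$ or $\infty$. So $F$ has degree at least $e_i$ on $V_i$. The limits $u_\infty$ and $u_0$ have local degrees $d_1$ and $d_n$ at $0$. By Hurwitz's theorem $F$ has degree at least $d_1$ on $V_0$ and at least $d_n$ on $V_n$. These lower bounds add up to $2d$, where $d=\sum d_i$. On the other hand $\deg F\le\deg H=d$, since $F-b$ vanishes only where $H^{\pm1}$ does, and to no higher order. As $U^\circ$ consists of two discs, the degrees on all components of $F^{-1}(U^\circ)$ add up to $2\deg F$. Hence $\deg F=d$, all the lower bounds are attained, and there are no other components.

For $0<i<n$, the circle $\Gamma_i\subset V_i$ separates $V_0$ from $V_n$, so $\chi(V_i)\le0$. Also $\chi(V_0),\chi(V_n)\le1$. By the Riemann--Hurwitz formula, the number of critical points in $\bigcup V_i$ is
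\[
2d-\sum_{i=0}^n\chi(V_i)\ge2d-2 .
\]
This is the total number of critical points. Thus all critical values lie in $U^\circ$, the domains $V_0,V_n$ are discs, and the other $V_i$ are annuli. Their complement $F^{-1}(E)$ consists of $n$ nested closed annuli $E_i$. The degree on $V_i$ is the sum of the degrees on the adjacent annuli, so $F$ has degrees $d_1,d_2,\dots,d_n$ on $E_1,E_2,\dots,E_n$.
\end{proof}

\section{Quasisymmetric uniformization of the Cantor circles}\label{sec-unif}

We begin with the arrangement of the Fatou components. It is well known (compare \cite{QYY15,WY}). We include a proof because our definition does not assume that the circles are nested.

\begin{lema}\label{structure}
Let $f$ be a rational map whose Julia set $J$ is a Cantor set of circles.
\begin{enumerate}
\item Exactly two Fatou components $D_0,D_\infty$ are discs, and the others are annuli. The two discs are Jordan domains with disjoint closures. Their union $D$ satisfies $f(D)\subset D$ and contains all critical values.
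\item The preimage of $\mathcal A=\EC\setminus D$ consists of $n\ge2$ closed annuli separating $D_0$ from $D_\infty$. Their degrees $d_1,\dots,d_n$ satisfy \eqref{adm}.
\item If $D_j$ is periodic, it is attracting or parabolic. In the parabolic case its return map has exactly one attracting petal at the parabolic point.
\end{enumerate}
\end{lema}

\begin{proof}
(1) The components of $J$ are Jordan curves $\gamma_c$, depending continuously on $c\in\mathcal C$. None of them contains a critical point, since the preimage of an arc through the critical value would branch there.

Since $J$ is nowhere dense, each $\gamma_c$ separates two Fatou points, and nearby curves separate the same two points. By compactness there is a finite set $\Lambda$ of Fatou points which meets both sides of every $\gamma_c$. Let $\Omega$ be a Fatou component. A component of $\EC\setminus\Omega$ has connected boundary, so it is a closed disc bounded by some $\gamma_c$, and it meets $\Lambda$. Hence $\Omega$ is finitely connected. If $\chi(\Omega)=1$, then $\Omega$ meets $\Lambda$. If $\chi(\Omega)<0$, then some three points of $\Lambda$ lie in different components of $\EC\setminus\Omega$, and for a given triple at most one $\Omega$ has this property. So all but finitely many Fatou components are annuli.

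Let $d=\deg f$, and let $\Omega_-$ be the union of the components with $\chi<0$. The Riemann--Hurwitz formula gives $f^{-1}(\Omega_-)\subset\Omega_-$ and
\[
\chi(\Omega_-)\le\chi(f^{-1}(\Omega_-))\le d\,\chi(\Omega_-).
\]
So $\Omega_-$ is empty. If $N$ is the number of discs, the same formula for the whole Fatou set gives $N=dN-(2d-2)$, that is, $N=2$. For single components it shows that discs map to discs and that annuli contain no critical values. The boundaries of the two discs are different curves $\gamma_c$, since $J$ is not a single curve.

(2) The set $f^{-1}(\mathcal A)$ is a disjoint union of closed annuli, each covering $\mathcal A$. If one of them did not separate $D_0$ from $D_\infty$, then one of its sides would contain a third simply connected component of $f^{-1}(D)$, contrary to (1). If there were only one, it would equal $\mathcal A$, and $f$ would cover an annulus of finite modulus by itself with degree $d\ge2$. So $n\ge2$. The annuli have moduli $\operatorname{mod}(\mathcal A)/d_i$ and leave open gaps in $\mathcal A$. Gr\"otzsch's inequality gives \eqref{adm}.

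(3) The degrees of $f$ on the two discs are $d_1,d_n\ge2$, so neither is a Siegel disc. Different petals at a parabolic point lie in different periodic Fatou components. The cycle of each such component contains a critical value, and so lies in $D$. Since $\overline D_0\cap\overline D_\infty=\emptyset$, there is only one petal.
\end{proof}

The components of $f^{-1}(D)$ map alternately to $D_0$ and $D_\infty$. So $n$ is even exactly when $f(D_0)=f(D_\infty)$. After exchanging the labels if necessary, $f$ belongs to one row of Table \ref{types}. We number the $d_i$ from $D_\infty$ to $D_0$.

\begin{lema}\label{hastrap}
The map $f$ has a trap whose data are $(d_1,\dots,d_n)$ and those of its row.
\end{lema}

\begin{proof}
Let $\Pi$ be the set of parabolic periodic points of $D_0$ and $D_\infty$. We only consider pretraps with $U_j\setminus\Pi\subset D_j$.

There is a small pretrap $U^*$ whose interior absorbs every compact subset of $D$. Around an attracting cycle take small discs. At a parabolic fixed point, Lemma \ref{structure}(3) gives a M\"obius coordinate in which $f(w)=w+1+O(1/w)$; take a half-plane far to the right. At a parabolic $2$-cycle do the same, after normalizing the two coordinates by affine maps so that both steps have this form. If $D_0$ is not periodic, take for $U_0^*$ a small disc in $D_0$ which maps into the interior of $U_\infty^*$.

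Let $L\subset D$ be a finite union of continua, each meeting the interior of $U^*$. We claim that some pretrap containing $U^*$ contains $L$ in its interior. We use induction on the number of iterates needed to map $L$ into the interior of $U^*$. The set $f(L)$ is of the same kind as $L$, so we may assume $f(L)\subset U^\circ$ for a pretrap $U\supset U^*$. Then the connected set $(U_j\setminus\Pi)\cup(L\cap D_j)$ lies in one component $\Omega_j\subset D_j$ of $f^{-1}(U^\circ)$. Since $D_0$ and $D_\infty$ are simply connected, so is $\Omega_j$, by the maximum principle. Choose a smooth closed disc in $\Omega_j$ which meets $U_j^\circ$, contains $L\cap D_j$ in its interior, and has boundary transverse to $\partial U_j$. Take its union with $U_j$, fill in the holes, which lie in $\Omega_j$, and round the corners outwards. We get a smooth closed disc $U_j'$ with $U_j\subset U_j'\subset\Omega_j\cup\Pi$, equal to $U_j$ near $\Pi$. Since $f(U'\setminus\Pi)\subset U^\circ$, the set $U'$ is a pretrap. This proves the claim.

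Apply the claim to arcs in $D$ joining the critical values to the interior of $U^*$. For the resulting pretrap, $E$ contains no critical value, and the inclusion $\mathcal A\subset E$ is a homotopy equivalence. So each component of $f^{-1}(E)$ contains exactly one component of $f^{-1}(\mathcal A)$ and has the same degree. Now (T3) follows from Lemma \ref{structure}(2).
\end{proof}

In the next proof we use two extension facts. An orientation preserving diffeomorphism between the boundaries of two smooth annuli extends to a diffeomorphism of the annuli. An orientation preserving bi-Lipschitz embedding of a piecewise smooth Jordan curve without cusps extends to a bi-Lipschitz, hence quasiconformal, map between the enclosed domains \cite{Tuk}.

\begin{thm}\label{rigid}
Suppose that the rational maps $f$ and $g$ have traps with the same data. Then there is a quasiconformal map $\phi:\EC\to\EC$ with $\phi(J(f))=J(g)$ and $\phi\circ f=g\circ\phi$ on $J(f)$.
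\end{thm}

\begin{proof}
Objects belonging to $g$ carry a prime. Choose an orientation preserving diffeomorphism $\phi_0$ of $\EC$ with $\phi_0(U_j)=U_j'$ which equals $(w'_{p'})^{-1}\circ w_p$ near each $p\in\Pi$. Since the degrees agree, $\phi_0$ lifts to diffeomorphisms $\psi_i:E_i\to E_i'$ with $g\circ\psi_i=\phi_0\circ f$. Since $\sigma=\sigma'$, each $\psi_i$ respects the order of the two boundary curves. An annulus $E_i$ contains at most one point $p\in\Pi$. If it contains one, choose the lift with $\psi_i(p)=p'$.

\medskip
\noindent\emph{Step 1. There is a quasiconformal map $\phi_1$ of $\EC$ equal to $\phi_0$ on $U$ and to $\psi_i$ on each $E_i$.}

We have to fill in $V_1,\dots,V_{n-1}$, $V_0\setminus U_\infty$ and $V_n\setminus U_0$. Each of these is a smooth annulus, where we extend smoothly, or a crescent pinched at a point $p\in\Pi$. Consider a crescent. Work in the coordinates $w=w_p$ and $w'_{p'}$, and write $c=c_p$, $c'=c'_{p'}$. Near $\infty$ the map $\phi_0$ is the identity, and the adjacent lift is
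\[
\psi_i(w)=w+c-c'+r(w),\qquad r\text{ holomorphic at }\infty,\quad r(\infty)=0 .
\]
There the crescent lies between the line $\re w=0$ and a curve which is $C^1$-asymptotic to the line $\re w=-\re c$. Fix $0<\varepsilon<\min(\re c,\re c')$ and put $\rho=\re c-\varepsilon$. Define
\[
\psi(w)=w+\tau(w)\bigl(c-c'+r(w)\bigr),\qquad
\tau(w)=\min\{1,\max\{0,-\re w/\rho\}\}.
\]
Near $\infty$ this map equals $\phi_0$ on $U$ and $\psi_i$ on $E_i$. The map $w+\tau(w)(c-c')$ is a translation on each side of the strip $-\rho\le\re w\le0$. On the strip it is real linear with determinant $(\re c'-\varepsilon)/\rho>0$. So it is an orientation preserving bi-Lipschitz homeomorphism of $\C$. The remaining term $\tau r$ has Lipschitz constant $O(1/s)$ on $|w|>s$. Hence $\psi$ is bi-Lipschitz near $\infty$, and it maps the two ends of the crescent onto the two ends of the crescent of $g$.

Use $\psi$ on the ends $|\im w|\ge s$, for large $s$. The rest of the crescent is a piecewise smooth Jordan domain without cusps, on whose boundary $\phi_1$ is now defined and bi-Lipschitz. Extend over it. The resulting homeomorphism $\phi_1$ is quasiconformal, because smooth arcs and points are removable.

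\medskip
\noindent\emph{Step 2. The pullback.}

The map $h_0=\phi_0^{-1}\circ\phi_1$ is the identity on $U$. Compose $\phi_1$ with a suitable power of a smooth Dehn twist supported in $V_1$. Then $h_0$ is isotopic to the identity relative to $U$. Lift this isotopy through the coverings $f:E_i\to E$, starting at the identity, and extend it by the identity outside $f^{-1}(E)$. Repeating this, we get homeomorphisms $h_k$, isotopic to the identity relative to $f^{-k}(U)$, with $f\circ h_k=h_{k-1}\circ f$ on $f^{-1}(E)$. Put $\phi_{k+1}=\phi_k\circ h_k$. By induction,
\begin{equation}\label{lift}
g\circ\phi_{k+1}=\phi_k\circ f\quad\text{on }f^{-1}(E),\qquad
\phi_{k+1}=\phi_k\quad\text{on }f^{-k}(U).
\end{equation}
So $\phi_{k+1}$ is a holomorphic lift of $\phi_k$ inside $f^{-1}(E)$ and equals $\phi_1$ outside. The boundary of $f^{-1}(E)$ is smooth, so all $\phi_k$ are $K$-quasiconformal with $K=\max\{K(\phi_0),K(\phi_1)\}$.

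The maps $\phi_k$ agree on $U$. Therefore they are equicontinuous, and a subsequence converges to a quasiconformal map $\phi$. By \eqref{lift} and equicontinuity, the whole sequence converges on the closure of $\bigcup_kf^{-k}(U)$, which contains $J(f)$. Hence $g\circ\phi=\phi\circ f$ on $J(f)$.

Finally, $\deg f=\deg g$, and each point of $\phi(J(f))$ has $\deg f$ distinct $g$-preimages in $\phi(J(f))$. So this infinite closed set is completely invariant under $g$, and it contains $J(g)$. The same argument for $\phi^{-1}|_{J(g)}$ gives the opposite inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{structure} and \ref{hastrap}, $f$ has a trap whose data satisfy \eqref{adm} and belong to a row of Table \ref{types}. By Theorem \ref{models}, the model $g$ in that row has a trap with the same data. Apply Theorem \ref{rigid}.
\end{proof}

\section{Topology of the Julia sets of the models}\label{sec-top}

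It remains to show that every map given by Theorem \ref{models} has a Cantor circle Julia set. Let $f$ be such a map, with trap $U$. We use the following classical form of the Shrinking Lemma (see \cite[Appendix 2]{LM}). \emph{If a rational map $f$ has no Siegel disc or Herman ring, and a closed disc $O$ is disjoint from the closure of the postcritical set, then the largest spherical diameter of a component of $f^{-k}(O)$ tends to $0$ as $k\to\infty$.}

\begin{lema}\label{shrink}
The annulus $E$ has a finite cover by relatively open sets $O$ such that the diameters of the connected subsets of $f^{-k}(O)$ tend to $0$ uniformly as $k\to\infty$.
\end{lema}

\begin{proof}
By (T1) and (T3), the closure of the postcritical set meets $E$ only in $\Pi$. It therefore cannot contain the boundary of a rotation domain, and so there is none \cite[Theorem 11.17 and Lemma 15.7]{Mil}. By the Shrinking Lemma, a small disc around any point of $E\setminus\Pi$ has the required property. Fix such discs around the points of $f^{-1}(\Pi)\setminus\Pi$.

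For $p\in\Pi$ let $O_p=\{p\}\cup\{\re w_p\le0,\ \|w_p\|>s\}$, where $\|w\|=|\im w|+\lambda|\re w|$. Choose $\lambda$ large and then $s$ large. By (T2), the local inverse of $f$ maps $O_{f(p)}$ into $O_p$ and increases $\|\cdot\|$ by at least $1$. The other inverse branches map $O_{f(p)}$ into the discs just fixed.

A connected subset of $f^{-k}(O_p)$ thus arises from $l$ local inverse steps followed, if $l<k$, by a step into one of those discs and $k-l-1$ arbitrary steps. If $k-l$ is large, the set is small by the choice of the discs. If $k-l$ is bounded, then $l$ is large, and its image under $f^{k-l}$ lies in the small set $\|w\|>s+l$. So it is small in this case too. Compactness of $E$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Identify $E$ with $[0,1]\times\R/\Z$, and let $\vartheta$ be the second coordinate. There is a continuous function $b:f^{-1}(E)\to\R$ such that $\vartheta\circ f=\nu_i\vartheta+b$ on $E_i$, where $\nu_i=\pm d_i$. The points $z$ with $f^l(z)\in E_{i_l}$ for $0\le l<k$ form an essential closed annulus in $E$, which covers $E$ under $f^k$. On this annulus put
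\[
N_l=\nu_{i_0}\cdots\nu_{i_{l-1}},\qquad
\vartheta_k=\vartheta+\sum_{l=0}^{k-1}\frac{b\circ f^l}{N_{l+1}},\qquad
\text{so that}\quad\vartheta\circ f^k=N_k\vartheta_k .
\]
Since $|\nu_i|\ge2$, the maps $\vartheta_k$ converge on $\mathcal K=\bigcap_kf^{-k}(E)$ to a map $\vartheta_\infty$, and $|\vartheta_\infty-\vartheta_k|\le\|b\|_\infty/|N_k|$. We claim that the continuous map
\[
\pi:\mathcal K\to\{1,\dots,n\}^{\mathbb N}\times\R/\Z,\qquad
\pi(z)=\bigl((i_0,i_1,\dots),\vartheta_\infty(z)\bigr)
\]
is a homeomorphism. Each $\vartheta_k$ is homotopic to $\vartheta$, so it maps its annulus onto $\R/\Z$. By compactness $\pi$ is onto.

Suppose $\pi(z)=\pi(z')$. In the $k$-th annulus, join $z$ to $z'$ by a path along which $\vartheta_k$ has increment at most $2\|b\|_\infty/|N_k|$ in absolute value. Its image under $f^k$ is homotopic in $E$, with fixed ends, to a straight segment along which $\vartheta$ changes by at most $2\|b\|_\infty$. This segment also lifts to a path from $z$ to $z'$. It can be cut into a number of pieces, bounded independently of $k$, each lying in a set of the cover of Lemma \ref{shrink}. Letting $k\to\infty$ gives $z=z'$. This proves the claim.

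The map $\pi$ conjugates $f|_{\mathcal K}$ to $((i_0,i_1,\dots),x)\mapsto((i_1,i_2,\dots),\nu_{i_0}x)$, for which the iterated preimages of any point are dense. Since $J(f)\subset\mathcal K$ is closed, nonempty and completely invariant, $J(f)=\mathcal K$. So $J(f)$ is a Cantor set of circles.

The discs $U_0^\circ$ and $U_\infty^\circ$ are separated by $J(f)$, and both contain critical values. By Lemma \ref{structure} they lie one in each of the two simply connected Fatou components. By (T1) and (T2), these components behave as the given row prescribes.
\end{proof}

\begin{thebibliography}{QYY16}

\bibitem[HP]{HP} P. Ha\"issinsky and K. M. Pilgrim, Quasisymmetrically inequivalent hyperbolic Julia sets, \emph{Rev. Mat. Iberoam.} \textbf{28} (2012), 1025--1034.

\bibitem[Hei]{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem[LV]{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal Mappings in the Plane}, 2nd ed., Springer, 1973.

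\bibitem[Luo]{Luo} Y. Luo, On hyperbolic rational maps with finitely connected Fatou sets, arXiv:2004.02797.

\bibitem[LM]{LM} M. Lyubich and Y. Minsky, Laminations in holomorphic dynamics, \emph{J. Differential Geom.} \textbf{47} (1997), 17--94.

\bibitem[McM]{McM} C. T. McMullen, Automorphisms of rational maps, in \emph{Holomorphic Functions and Moduli I}, Math. Sci. Res. Inst. Publ. 10, Springer, 1988, 31--60.

\bibitem[Mil]{Mil} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[QY]{QY} W. Qiu and F. Yang, Quasisymmetric uniformization and Hausdorff dimensions of Cantor circle Julia sets, \emph{Trans. Amer. Math. Soc.} \textbf{374} (2021); arXiv:1811.10042.

\bibitem[QYY15]{QYY15} W. Qiu, F. Yang and Y. Yin, Rational maps whose Julia sets are Cantor circles, \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015); arXiv:1301.2692.

\bibitem[QYY16]{QYY16} W. Qiu, F. Yang and Y. Yin, Quasisymmetric geometry of the Cantor circles as the Julia sets of rational maps, \emph{Discrete Contin. Dyn. Syst.} \textbf{36} (2016); arXiv:1311.3727.

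\bibitem[Shi]{Shi} M. Shishikura, Trees associated with the configuration of Herman rings, \emph{Ergodic Theory Dynam. Systems} \textbf{9} (1989), 543--560.

\bibitem[Shu]{Shub} M. Shub, Endomorphisms of compact differentiable manifolds, \emph{Amer. J. Math.} \textbf{91} (1969), 175--199.

\bibitem[Tuk]{Tuk} P. Tukia, The planar Sch\"onflies theorem for Lipschitz maps, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{5} (1980), 49--72.

\bibitem[WY]{WY} X. Wang and Y. Yin, Global topology of hyperbolic components I: Cantor circle case, arXiv:1603.09309.

\end{thebibliography}

\end{document}
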